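# Deleting the heaviest edge: a short proof of the Lackenby–Yazdi bound for distance in the pants graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby and Yazdi proved that two pants decompositions of a surface $S$ that intersect $N\ge2$ times are joined by $O(\chi(S)^2\log N)$ elementary moves, and that such a path can be found in polynomial time. Their proof runs the Agol–Hass–Thurston algorithm on a train track. We prove both statements without either tool. We take a graph that cuts $S$ into discs, delete the edge that crosses the target most often, and restore the discs without creating new crossings. The logarithm then comes from the pigeonhole principle.

## 1. Introduction

Let $S$ be a compact connected orientable surface with $n=-\chi(S)>0$. A simple closed curve is *essential* if it is neither contractible nor boundary-parallel. A *pants decomposition* is a maximal collection of disjoint, pairwise non-isotopic essential curves, taken up to isotopy. It has at most $3n/2$ curves and cuts $S$ into $n$ pairs of pants.

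A *move* replaces one curve by a different one that is disjoint from the remaining curves. The two must meet once if they lie in a complementary one-holed torus, and twice if they lie in a complementary four-holed sphere. Moves are the edges of the *pants graph*, whose metric we denote by $d$. Write $\ln^+x=\max(0,\ln x)$.

**Theorem.** *Let $P,P'$ be pants decompositions of $S$ with geometric intersection number $N\ge2$.*

**(A)** *We have*
$$d(P,P')\le 363\,n^2\bigl(2+\ln^+(N/n)\bigr).$$
*In particular, $d(P,P')=O(n^2\log N)$.*

**(B)** *A path from $P$ to $P'$ of at most this length can be computed in time polynomial in $n$ and $\log N$. In the input, $P$ is a union of pairs of pants with gluing instructions, and $P'$ is in normal form with respect to $P$. In the output, each decomposition is a union of pairs of pants with gluing instructions, together with the move that produces it.*

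As in [LY], *normal form* means Dehn coordinates [PH], with each twist number reduced modulo the corresponding intersection number.

### Previous work

Hatcher and Thurston [HT] showed that the pants graph is connected. The bound $O(n^2\log N)$, together with the algorithm, is the main theorem of Lackenby and Yazdi [LY, Theorem 1.2]. They also proved the bound $O(N^2)$, which Sakai [Sa] made explicit as $6N^2$.

To my knowledge, the logarithmic bound has not been improved, and the proof in [LY] is the only one available. That proof encodes $P'$ by a weighted train track and then by an orbit-counting problem. It interprets each cycle of the Agol–Hass–Thurston algorithm [AHT] as splittings or a "twirling" of the track. It counts the cycles with a potential function of Dynnikov and Wiest [DW], and estimates the cost of each kind of cycle in the pants graph. Related methods for simplifying curves are due to Erickson and Nayyeri [EN], Bell [Be] and Baroni [Ba].

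### What is new

The contribution is the greedy procedure of Section 3, which replaces all of this machinery. Its only measure of progress is the total number of crossings. Spiralling needs no separate treatment in the proof of (A), because a new edge costs nothing however much it spirals. The proof also gives an explicit constant and does not assume that the pants graph is connected. Section 4 implements the procedure using integer division and binary search.

Three ideas are borrowed.

* The pants decomposition of a graph with ordered edges, and the bounded cost of swapping two edges, come from [LY, §3]. They are a combinatorial form of the Morse theory in [HT], and the cost was made explicit in [Sa]. We prove what we need in Section 2.
* Exchanging an edge for an arc is the *edge swap* of Lackenby and Purcell [LP], also used in [LY, §6].
* Reducing the total number of crossings by a definite fraction is also the strategy of [Be], with different moves.

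### Standard facts

We use the following elementary facts about curves; see [FM, §§1.2, 2.2].

* **(F1)** A curve that has geometric intersection number zero with each of finitely many disjoint curves can be isotoped off their union.
* **(F2)** If two transverse curves form no bigon, then any two of their lifts to the universal cover meet at most once.
* **(F3)** Essential curves in a one-holed torus or a four-holed sphere are classified by slopes $p/q\in\mathbb Q\cup\{1/0\}$. Slopes $p/q$ and $p'/q'$ have intersection number $|pq'-p'q|$ in the torus and twice this in the sphere. In the torus this is also the absolute value of the algebraic intersection number.

## 2. Pants decompositions from ordered graphs

Call a surface *small* if it is a disc, an annulus or a pair of pants. For a finite union $C$ of disjoint simple closed curves in the interior of $S$, let $[C]$ be the set of isotopy classes of its essential components.

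**Lemma 1.**

(a) *If $C$ cuts $S$ into small pieces, then $[C]$ is a pants decomposition.*

(b) *Suppose that $B$ cuts $S$ into small pieces and one further piece $W$. If $D,D'$ are pants decompositions of $W$ that differ by a move, then $d([B\cup D],[B\cup D'])\le1$.*

*Proof.* (a) By (F1), an essential curve disjoint from the classes in $[C]$ can be isotoped into a small piece. It is then parallel to a boundary circle of that piece, so it belongs to $[C]$. Thus $[C]$ is maximal.

(b) The move replaces a curve $\gamma$ by a curve $\gamma'$ that crosses it either once, or twice with opposite signs. Suppose the two pants decompositions of $S$ are different. By maximality neither contains the other. So $\gamma,\gamma'$ are distinct essential curves in the one-holed torus or four-holed sphere complementary to the common curves.

Now apply (F3). In a four-holed sphere they must meet twice. In a one-holed torus their algebraic intersection number is nonzero, so they meet once. ∎

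By a *graph* we mean a finite graph $\Gamma$ embedded in $S$ and containing $\partial S$ as a subgraph. Loops and multiple edges are allowed. Its *faces* are the components of the complement of a thin open regular neighbourhood. **All our graphs will have small faces.**

An *ordering* of $\Gamma$ lists the edges not contained in $\partial S$ as $e_1,\dots,e_k$. Let $\Gamma_j$ be the union of $\partial S$, all the vertices, and $e_1,\dots,e_j$. Choose regular neighbourhoods $U_0\subset\dots\subset U_k$ of $\Gamma_0,\dots,\Gamma_k$ whose frontiers $C_0,\dots,C_k$ in $S$ are disjoint.

The surface $U_0$ consists of discs and annuli. The region between $C_{j-1}$ and $C_j$ is a collar of $C_{j-1}$ with one band attached on its outer side, so it consists of annuli and one pair of pants. The pieces outside $U_k$ are the faces. By Lemma 1(a),
$$Q(\Gamma)=[C_0\cup\dots\cup C_k]$$
is a pants decomposition. It depends on the ordering, but not on the choice of neighbourhoods.

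**Lemma 2.** *If a pants decomposition is a subgraph of $\Gamma$ whose edges come first in the ordering, then it equals $Q(\Gamma)$. Moreover, the following operations do not change $Q(\Gamma)$:*

1. *adding a new last edge, or deleting the last edge, provided the faces are small before and after;*
2. *subdividing an edge into two edges that are consecutive in the ordering;*
3. ***pruning:*** *removing a vertex of degree one and its edge;*
4. ***smoothing:*** *merging two distinct edges at a vertex of degree two, the merged edge taking the later of their two positions.*

*Proof.* The first claim and operation 1 follow from maximality, since in each case one pants decomposition contains the other. Operations 2–4 change the subsets $\Gamma_j\subset S$ only by pendant edges and isolated vertices, up to repeating a term of the sequence. This does not affect the essential curves. ∎

**Lemma 3.** *Swapping two consecutive edges in the ordering changes $Q(\Gamma)$ by at most three moves.*

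*Proof.* Swapping $e_j$ and $e_{j+1}$ changes only $C_j$, say to $C_j'$. Let $B$ be the union of the other $C_i$. The region between $C_{j-1}$ and $C_{j+1}$ is a collar of $C_{j-1}$ with two bands attached on its outer side. If the bands lie in different components, then $B$ already cuts $S$ into small pieces, and both orderings give $[B]$.

Otherwise one component $W$ has $\chi(W)=-2$ and the others are annuli. By Lemma 1(a) applied to $W$, each of $C_j\cap W$ and $C_j'\cap W$ determines a pants decomposition of $W$. By Lemma 1(b), it suffices to join these by at most three moves in $W$.

Draw $C_j'$ using a thinner collar than $C_j$. They then meet in just four points, where the two sides of the band of $e_{j+1}$ leave the thicker collar.

If $W$ is planar, it is a four-holed sphere, and we have two curves meeting at most four times. By (F3), we may take their slopes to be $1/0$ and $p/q$ with $0\le q\le2$. If $q\le1$, they are equal or adjacent. If $q=2$, both are adjacent to the integer slope $(p-1)/2$.

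If $W$ is not planar, the two bands are attached to a single circle with alternating feet, and $W$ is a two-holed torus. Then $C_j\cap W=a_1\cup a_2$ and $C_j'\cap W=b_1\cup b_2$, where each of $a_1,a_2$ crosses each of $b_1,b_2$ once. The boundary $\delta$ of a neighbourhood of $a_1\cup b_1$ meets each of $a_2,b_2$ twice. So
$$\{a_1,a_2\},\quad\{a_1,\delta\},\quad\{b_1,\delta\},\quad\{b_1,b_2\}$$
is a path of three moves. ∎

## 3. Proof of (A)

**Lemma 4.** *Let $R$ be a compact connected surface with at least two boundary circles. Let $A$ be a finite union of disjoint properly embedded arcs in $R$. Then some properly embedded arc disjoint from $A$ joins two different boundary circles.*

*Proof.* If an arc of $A$ joins different circles, take a parallel copy of it. Otherwise, for each boundary circle, form the union of that circle with the arcs of $A$ that end on it. These compact sets are disjoint. Take an embedded path from one of them to another whose interior misses them all. If an end of the path lies on an arc of $A$, stop just short of that arc and run beside it to the boundary. ∎

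Put $P$ and $P'$ in minimal position, with their common curves coinciding. We keep $P'$ fixed and modify an ordered graph $\Gamma$.

At each stage, let $\lambda$ be the union of the curves of $P'$ that are not contained in $\Gamma$. It will cross $\Gamma$ transversely and away from the vertices. The *weight* of an edge, or of $\Gamma$, is its number of crossings with $\lambda$. Edges in $\partial S$ or in $P'$ have weight zero.

Start with $\Gamma=P\cup\partial S$, with one vertex on each circle and any ordering. It has $n$ faces and weight $N$, and $Q(\Gamma)=P$.

### Repair

To *repair* $\Gamma$, repeat the following while some face $R$ is not a disc.

* If $R$ contains a whole curve of $\lambda$, add that curve to $\Gamma$ as a loop with one vertex.
* Otherwise, use Lemma 4 to add an arc that misses $\lambda$ and joins two different boundary circles of $R$. Subdivide the edges on which it ends.

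Each new edge goes last in the ordering. When all faces are discs, prune and smooth for as long as possible.

A step of the first kind splits an annulus off $R$, and it happens at most once for each curve of $P'$. A step of the second kind turns a pair of pants into an annulus, or an annulus into a disc. So the faces stay small and the process stops. The added edges have weight zero. With Lemma 2, this shows that **a repair does not increase the weight and does not change $Q(\Gamma)$.**

### The procedure

Repair the initial graph. Then, while the weight is positive, perform the following *round*.

> Choose an edge of largest weight. Move it to the end of the ordering, delete it, and repair.

Deleting the edge attaches a band to the disc faces. This either merges two discs or, since $S$ is orientable, turns one disc into an annulus. The faces stay small, so the deletion does not change $Q(\Gamma)$. Only the reordering costs any moves.

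**The number of edges.** The number $f$ of faces increases only when a curve of $P'$ is added, and then by one. Such a curve is never removed, since its edges have weight zero and are not pendant. Hence $f\le n+3n/2$ throughout.

After a repair, all faces are discs. So $\Gamma$ is connected, and its numbers of edges and vertices satisfy $E-V=n+f>0$. In particular, $\Gamma$ is not a point or a circle. Since it has been pruned and smoothed, every vertex has degree at least three. Thus $3V\le2E$, and
$$E\le3(E-V)=3(n+f)\le m,\qquad\text{where } m=11n.$$

**The number of rounds.** A heaviest edge carries at least $1/m$ of the weight. So each round multiplies the weight by at most $1-1/m\le e^{-1/m}$. After at most $\lceil m\ln^+(N/m)\rceil$ rounds, the weight is at most $m$. Since it is a strictly decreasing integer, it is zero after at most $m$ further rounds. Each round uses at most $m-1$ swaps.

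**The end.** When the weight is zero, any curve of $\lambda$ would lie in a disc face. The curves of $P'$ are essential, so $\lambda$ is empty and $P'$ is a subgraph of $\Gamma$. At most $m^2$ further swaps bring its edges to the front. Then $Q(\Gamma)=P'$ by Lemma 2.

The total number of swaps is at most
$$(m-1)\bigl(m\ln^+(N/m)+m+1\bigr)+m^2\le m^2\bigl(2+\ln^+(N/n)\bigr).$$
Each costs at most three moves by Lemma 3, and $3m^2=363n^2$. This proves (A). ∎

## 4. Proof of (B)

We run the same procedure. The graph is stored with its ordering and with the cyclic order of the edges at each vertex. The main task is to keep track of $\lambda$ without listing its crossings. Below, "polynomial" means polynomial in $n$ and $\log N$.

### Storing $\lambda$

All crossings lie on what remains of $P$. We keep a list of disjoint subarcs of $P$, called *segments*, that lie in the interiors of edges and together contain all the crossings. At first there is one segment in each curve of $P$. Each added arc splits at most two segments, so there are always $O(n\log N)$ segments. Since $P$ and $P'$ form no bigons, (F2) gives:

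$(*)$ *No subarc of $\lambda$ is homotopic, relative to its endpoints, into a segment.*

Each segment has two *sides*, which are intervals in the boundaries of faces. Call the arcs of $\lambda$ in the faces *strands*, and their endpoints *ports*. Orient $S$, and number the ports on each side consecutively along the oriented boundary of the face. For a port $x$, let $\sigma(x)$ be the other end of its strand.

After the initial repair, every face is a disc, except possibly for one annulus during a round. In that annulus we fix a reference arc $\rho$ that joins the two boundary circles and has its ends outside the sides. Let $h(x)$ be the signed number of times the strand leaving $x$ crosses $\rho$. In a disc, put $h(x)=0$. The *type* of $x$ is the triple
$$\bigl(\text{side containing }x,\ \ \text{side containing }\sigma(x),\ \ h(x)\bigr).$$

A strand with both ends on one boundary circle cuts off a disc, so it has $|h|\le1$. Two strands running from one circle to the other cut off a rectangle, so their values of $h$ differ by at most $2$. Hence at most three types occur for each ordered pair of sides.

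**Lemma 5.** *The ports of a given type form an interval, on which $\sigma(x)=c-x$ for some constant $c$.*

*Proof.* Take two ports of the same type. Lift their strands to the universal cover of the face, starting on the same lifted side. They end on a common lifted side, which differs from the first by $(*)$. So they bound a rectangle. By $(*)$ again, every lifted strand entering one end of the rectangle leaves through the other. Thus all intermediate ports have the same type, and $\sigma$ maps them to consecutive ports in reverse order. ∎

So $\sigma$ and $h$ are described by a table of polynomial size, with one row for each type and entries written in binary. Conversely, if we can evaluate $\sigma$ and $h$ at any given port in polynomial time, then binary search finds the intervals and builds the table.

We rebuild the table after each change. It therefore suffices to show how to evaluate the new $\sigma$ and $h$ from the old table.

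### The initial repair

The Dehn coordinates exhibit $P'$ in minimal position with $P$. In each pair of pants, $\lambda$ consists of at most three families of parallel arcs, arranged in one of finitely many standard pictures. The twist numbers give the cyclic shifts that match the ports on the two sides of each curve of $P$.

Apply Lemma 4 twice in each picture, with one arc drawn for each family. The faces are then discs, and $\sigma$ is read off from the sizes of the families.

### Deleting and pruning

To delete an edge $e$, first remove a short piece without crossings at one end. This leaves $\sigma$ unchanged. If it creates an annulus, take $\rho$ to be a parallel copy of $e$. Then $h(x)$ is determined by the sides on which the strand begins and ends.

The rest of $e$ is a pendant edge. We retract it from its free end, one segment at a time. Pruning is done in the same way.

Let $s$ be the segment at the free end, and suppose it has $\ell$ crossings. Treat its two sides, joined around the free end, as a single side $u$ with ports $1,\dots,2\ell$. Ports $x$ and $2\ell+1-x$ belong to the same crossing. By $(*)$, no strand is homotopic into $u$, so Lemma 5 still applies, and every strand from $u$ to $u$ has $h=\pm1$.

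The ports of these returning strands, if there are any, therefore form two intervals $I_+$ and $I_-$, exchanged by a single reflection $\sigma(x)=c-x$. If $\lambda$ leaves $u$ at $x\in I_+\cup I_-$, it returns at $c-x$, crosses $s$, and leaves $u$ again at
$$x+t,\qquad\text{where } t=2\ell+1-c.$$

* If $t=0$, each returning strand closes up, and no other strand leads into it. We record that the annulus now contains a whole curve of $\lambda$.
* If $t\ne0$, the progression $x,x+t,x+2t,\dots$ is monotone, so it passes through each of $I_+$ and $I_-$ at most once. At most two integer divisions give its first term outside $I_+\cup I_-$ and the sum of $h$ along the way. The strand leaving that port ends outside $u$.

We can therefore follow $\lambda$ in polynomial time from any port outside $u$ to the next such port, adding up $h$ as we go. This evaluates the new $\sigma$ and $h$.

### Repairing an annulus

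If some strand joins the two boundary circles, the new arc runs beside it.

Otherwise each strand cuts off a disc. This disc meets the boundary in one of the two intervals between the ends of the strand: the one containing an end of $\rho$ if $h\ne0$, and the other if $h=0$. For strands of one type these intervals are nested, so their union can be read off from the table.

On each boundary circle, choose a point outside all these intervals. The two points are joined by an arc that misses the strands and crosses $\rho$ algebraically zero times. We add this arc. If the annulus contains a curve of $\lambda$, necessarily just one, we take the arc to cross it once, and add the curve and the two halves of the arc.

In all cases the faces are now discs. So $h=0$, and $\sigma$ is unchanged apart from renumbering the ports on the split segments.

There are $O(n\log N)$ rounds, each involving polynomially many of these updates. The whole procedure therefore takes polynomial time.

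### The output

Swaps take place only when $\Gamma$ is a cell decomposition of $S$ with at most $m$ edges. Each $C_j$ runs along each edge at most twice. The intermediate curves in Lemma 3 are read off from finitely many pictures of two bands. So all the curves involved in a swap can be drawn in the 1-skeleton of a subdivision whose size is polynomial in $n$.

Cutting along one or two curves and computing Euler characteristics detects the contractible, boundary-parallel and repeated curves. Discard these and cut along the rest. This presents each decomposition on the path as a union of pairs of pants with gluing instructions. Each move is given by the curve removed and the curve inserted, drawn in the same subdivision. Steps that leave the decomposition unchanged are omitted.

Finally, we record how successive cell decompositions are identified. Apart from pruning and smoothing, a round changes the cell decomposition only in one disc or annulus, which is disjoint from the current pants curves. In an annulus, the change is specified by the ends of the new arc and its signed crossing number with $\rho$. We record this number in binary with the gluing instructions. It is the exponent of a Dehn twist about the core of the annulus, which is either inessential or one of the current pants curves. The output thus determines the path on $S$ itself. This proves (B). ∎
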